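\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{statement}{Statement}

\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\ipt}{\mathsf{IPT}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\Sub}[1]{#1\text{-}\mathsf{Subset}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[The range of jump PA avoidance]{Jump PA avoidance holds for $\Delta^0_{n+1}$ sets\\ but not for $\Sigma^0_{n+1}$ sets}
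\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monin and Patey separated $\srt^2_2$ from $\rt^2_2$ on $\omega$-models by showing that every $\Delta^0_2$ set has an infinite subset or co-subset whose jump is not PA over $\emptyset'$. We extend this theorem to all finite jumps and determine its exact range. For $n\geq 1$, every $\Delta^0_{n+1}$ set has an infinite subset or co-subset whose $n$th jump is not PA over $\emptyset^{(n)}$. This fails for some $\Sigma^0_{n+1}$ set, and every PA degree over $\emptyset^{(n)}$ computes a set for which it fails. It follows that cohesiveness is omnisciently computably reducible to the pigeonhole principle, which answers questions of Patey and of Dzhafarov and Patey. We also show that cohesiveness is computably reducible to the Erd\H{o}s--Moser theorem, to the thin set theorem for pairs, and to the increasing polarized Ramsey theorem for pairs. The last of these therefore has the same $\omega$-models as $\rt^2_2$.
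\end{abstract}

\maketitle

\section{Introduction}

This article determines how far the jump PA avoidance theorem of Monin and Patey~\cite{MP} extends. We prove a stronger form of it for every finite iterate of the Turing jump, and show that the resulting hypothesis on the instance is optimal, both in the arithmetical hierarchy and in the Turing degrees. In particular, the extension of their theorem to arbitrary sets, which had remained open, is false.

\subsection{The pigeonhole principle and cohesiveness}

A \emph{solution} to a set $A\subseteq\omega$ is an infinite subset of $A$ or of $\overline A$. The pigeonhole principle $\rt^1_2$ says that solutions always exist. Restricting the definition of $A$ gives a hierarchy of statements.

\begin{statement}[Subset principles]
$\Sub{\Gamma}$: ``Each set that is $\Gamma$-definable with parameters has a solution.''
\end{statement}

\begin{statement}[Cohesiveness]
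$\coh$: ``Given sets $R_0,R_1,\dots$, some infinite set is \emph{cohesive} for them, that is, almost included in $R_i$ or in $\overline{R_i}$ for each $i$.''
\end{statement}

Ramsey's theorem for pairs, $\rt^2_2$, is equivalent to the conjunction of $\coh$ and of its stable restriction $\srt^2_2$, and the latter has the same $\omega$-models as $\Sub{\Delta^0_2}$~\cite{CJS,Mileti}. Write $X\gg Y$ when $X$ has PA degree over $Y$. Jockusch and Stephan~\cite{JS} showed that $X$ solves all computable instances of $\coh$ exactly when $X'\gg\emptyset'$. The separation of $\srt^2_2$ from $\rt^2_2$ on $\omega$-models thus follows from the next result.

\begin{theorem}[Monin and Patey~\cite{MP}]\label{thm:MP}
If $Z'\not\gg\emptyset'$, then each $\Delta^0_2(Z)$ set has a solution $G$ with $(G\oplus Z)'\not\gg\emptyset'$.
\end{theorem}

\subsection{Beyond $\Delta^0_2$ sets}

Many avoidance theorems for $\rt^1_2$ need no assumption on the instance. Every set has a solution which is not of PA degree (Liu~\cite{Liu12}), and a solution which is not high (Monin and Patey~\cite{MPhigh}). Cone avoidance holds for arbitrary instances at every finite jump~\cite{MPhyp}. One may therefore expect the assumption on the instance in Theorem~\ref{thm:MP} to be superfluous. The following question is still listed as open in the December 2024 version of~\cite{Patey}.

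\begin{question}[Patey~\cite{Patey}]\label{q:patey}
Does some set have only solutions $G$ with $G'\gg\emptyset'$?
\end{question}

A problem $\mathsf P$ is \emph{omnisciently computably reducible} to $\mathsf Q$ if for each $\mathsf P$-instance $X$ there is a $\mathsf Q$-instance $Y$ such that every solution to $Y$, joined with $X$, computes a solution to $X$. If $Y$ can be taken $X$-computable, then $\mathsf P$ is \emph{computably reducible} to $\mathsf Q$.

\begin{question}[see Dzhafarov and Patey~\cite{DP}]\label{q:oc}
Is there an omniscient computable reduction of $\coh$ to $\rt^1_2$?
\end{question}

Dzhafarov and Patey~\cite{DP} ruled out reductions in which $Y$ is hyperarithmetical in $X$ and only finitely many functionals are used to decode the solutions. Upper bounds are known throughout the arithmetical hierarchy. Le Hou\'erou, Levy Patey and Mimouni~\cite{LPM} proved that if $n\geq1$ and $Q\gg\emptyset^{(n)}$, then every $\Sigma^0_{n+1}$ set has a solution $G$ with $G^{(n)}\leq_T Q$. The case of $\Delta^0_{n+1}$ sets is in~\cite{CJS,MPhyp}.

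Our first theorem strengthens Theorem~\ref{thm:MP} in two directions. It applies to every finite jump, and it covers the more general avoidance property of Liu~\cite{Liu15}. A \emph{$k$-enumeration} of a non-empty closed set $\Qcal\subseteq2^\omega$ is a function giving, for each $m$, a list of at most $k$ strings of length $m$, one of which extends to a member of $\Qcal$. A \emph{constant-bound enumeration} is a $k$-enumeration for some~$k$.

\begin{theorem}\label{thm:pos}
Let $n\geq1$, let $Z$ be a set, and let $A$ be $\Delta^0_{n+1}(Z)$.
\begin{itemize}
\item[(a)] If $Z^{(n)}\not\gg\emptyset^{(n)}$, then $A$ has a solution $G$ with $(G\oplus Z)^{(n)}\not\gg\emptyset^{(n)}$.
\item[(b)] If $Z^{(n)}$ computes no constant-bound enumeration of a non-empty closed set $\Qcal$, then $A$ has a solution $G$ such that $(G\oplus Z)^{(n)}$ computes none either.
\end{itemize}
\end{theorem}

The next two theorems show that the hypothesis on $A$ is optimal.

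\begin{theorem}\label{thm:neg}
For every $n\geq1$ and every $Z$, there is a $\Sigma^0_{n+1}(Z)$ set all of whose solutions $G$ satisfy $(G\oplus Z)^{(n)}\gg Z^{(n)}$.
\end{theorem}

\begin{theorem}\label{thm:degrees}
Let $n\geq1$ and $D\geq_T\emptyset^{(n)}$. Every $D$-computable set has a solution $G$ with $G^{(n)}\not\gg\emptyset^{(n)}$ if and only if $D\not\gg\emptyset^{(n)}$.
\end{theorem}

Theorem~\ref{thm:neg} answers Question~\ref{q:patey} with a $\Sigma^0_2$ set. It also provides the converse to the basis theorem of~\cite{LPM}: a set $Q$ computes the $n$th jump of a solution to each $\Sigma^0_{n+1}$ set if and only if $Q\gg\emptyset^{(n)}$.

The method applies to three further consequences of $\rt^2_2$. The \emph{increasing polarized Ramsey theorem} $\ipt^2_2$ gives, for each $f:[\omega]^2\to2$, infinite sets $X_0,X_1$ such that $f(x,y)$ is constant for $x\in X_0$, $y\in X_1$, $x<y$. The \emph{thin set theorem} $\ts^2$ gives, for each $f:[\omega]^2\to\omega$, an infinite set on whose pairs $f$ omits a value. The \emph{Erd\H{o}s--Moser theorem} $\emo$ gives an infinite transitive subtournament of each infinite tournament.

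\begin{theorem}\label{thm:coh}
$\coh$ is omnisciently computably reducible to $\rt^1_2$. It is computably reducible to each of $\Sub{\Sigma^0_2}$, $\ipt^2_2$, $\ts^2$ and $\emo$.
\end{theorem}

This answers Question~\ref{q:oc}. It also settles, for $\omega$-models, the questions whether $\emo$ implies $\coh$ and whether $\ipt^2_2$ implies $\rt^2_2$, both discussed in~\cite{Patey}. Indeed, $\ipt^2_2$ lies between $\srt^2_2$ and $\rt^2_2$~\cite{DH}, so it has the same $\omega$-models as $\rt^2_2$. Likewise, every $\omega$-model of $\Sub{\Sigma^0_2}$ satisfies $\rt^2_2$. It also satisfies the Ginsburg--Sands theorem for $T_1$ spaces, which is equivalent to $\Sub{\Sigma^0_2}+\coh$ by Benham et al.~\cite{Benham}. We have not analysed the induction used in the proofs, and do not claim these implications over $\mathsf{RCA}_0$.

\subsection{Definitions and notation}

A \emph{stem} is a finite subset of $\omega$. We write $\sigma\sqsubseteq X$ if $\sigma=X\cap[0,m)$ for some $m$, and $\sigma<X$ if all elements of $\sigma$ are below all elements of $X$. A set $X$ \emph{meets} a set $W$ of stems if some $\sigma\sqsubseteq X$ lies in $W$. For infinite $G$, each $\Sigma^0_1(G\oplus N)$ statement can be put uniformly in the form ``$G$ meets $W$'' with $W$ c.e.\ in $N$. A set $G$ \emph{satisfies} a pair $(\sigma,X)$ if $\sigma\sqsubseteq G\subseteq\sigma\cup X$.

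A \emph{Scott set} is a Turing ideal $\Mcal$ containing a member of each non-empty subclass of $2^\omega$ that is $\Pi^0_1$ in an element of $\Mcal$. It is \emph{coded} by $M$ if it consists of the columns of $M$. A set is \emph{p-cohesive} if it is cohesive for the primitive recursive sets. ``Almost all'' means all but finitely many. We use the following classical facts.

\begin{itemize}
\item[(F1)] For $X\geq_TZ$, the following are equivalent: $X'\gg Z'$; $X$ computes a set that is p-cohesive relative to $Z$; $X$ computes a cohesive set for every uniformly $Z$-computable sequence~\cite{JS}.
\item[(F2)] If $X\geq_TZ$ computes a function dominating all $Z$-computable functions, then $X'\geq_TZ''$, and so $X'\gg Z'$~\cite{Martin}.
\item[(F3)] Each non-empty $\Pi^0_1(N)$ subclass of $2^\omega$ has a member $U$ with $(U\oplus N)'\equiv_TN'$~\cite{JSoare}. As a consequence, $N$ lies in a Scott set coded by some $M$ with $M'\equiv_TN'$.
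\item[(F4)] If $X\geq_TB$ computes a function with finite range that is diagonally non-computable relative to $B$, then $X\gg B$ (Friedberg; see~\cite{Jockusch}).
\item[(F5)] Every $D\geq_T\emptyset^{(n)}$ is Turing equivalent to $Z^{(n)}$ for some $Z$ (iterate~\cite{Friedberg}).
\end{itemize}

Call $X$ \emph{weak} if $X'\not\gg\emptyset'$. A weak set computes no p-cohesive set, and no function dominating all computable functions.

Fix a uniformly computable list $R_0,R_1,\dots$ of the primitive recursive sets. For $a\in\omega$, let $\widehat a=(R_0(a),R_1(a),\dots)\in2^\omega$. Write $a\prec b$ if $\widehat a$ is lexicographically smaller than $\widehat b$. Since $a\mapsto\widehat a$ is injective, $\prec$ is a computable linear order. Orders of this kind were used by Hirschfeldt and Shore~\cite{HS} to derive $\coh$ from the ascending descending sequence principle.

\section{Background and sketch of the proofs}

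This section explains the ideas and their origins. The formal proofs in Sections~\ref{sec:pos} and~\ref{sec:neg} do not depend on it.

\subsection{Iterated jump control}

The forcing of~\cite{MP} satisfies several $\Pi^0_2$ requirements at once by taking products of largeness classes. It carries finitely many candidate solutions, and a pigeonhole argument ensures that one of them survives. We keep this mechanism and express it with ultrafilters. We combine it with a tower of Scott sets as in~\cite{MPhyp,LPM}, and with the counting argument behind Liu's avoidance of constant-bound enumerations~\cite{Liu15}.

The link between these tools is Lemma~\ref{lem:collapse}. For a suitable $N$ with $N'\equiv_TZ^{(n)}$, it gives $(G\oplus Z)^{(n)}\leq_T(G\oplus N)'$ whenever $G$ is generic for the lower levels of the tower. Products are then needed at the top level only.

\subsection{A $\Delta^0_3$ instance}

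If one does not ask for the optimal complexity, Question~\ref{q:patey} has a short answer.

\begin{proposition}
Some $\Delta^0_3$ set has no weak solution.
\end{proposition}

\begin{proof}
Let $w_n(x)\leq x$ be the number of elements enumerated in the $n$th c.e.\ set $W_n$ by stage $x$. Call $n$ an \emph{error} of $x$ if $W_n$ is finite and $w_n(x)\neq|W_n|$. Every $x$ has an error. Put $x$ in $A$ if $w_n(x)\prec|W_n|$, where $n$ is its least error. Then $A$ is $\Delta^0_3$.

Suppose $G\subseteq A$ is infinite and weak; the case $G\subseteq\overline A$ is symmetric. An infinite $\prec$-monotone sequence has p-cohesive range, so $G$ computes none. Hence every non-empty $G$-c.e.\ set has a $\prec$-greatest element.

We use $G'$ to decide, by recursion on $n$, whether $W_n$ is finite. From the earlier answers, find $m$ such that no $x\geq m$ has an error below $n$. We claim that $W_n$ is infinite if and only if
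\[
(\exists x\in G)\,\bigl[x\geq m\ \wedge\ (\forall y\in G)(y>x\rightarrow w_n(y)\prec w_n(x))\bigr].
\]
If $W_n$ is infinite, take the last $x\in G\cap[m,\infty)$ at which $w_n$ attains its $\prec$-greatest value on this set. If $W_n$ is finite, a witness $x$ would satisfy $|W_n|\prec w_n(x)$ and have least error $n$, contradicting $x\in A$.

So both answers are $\Sigma^0_2(G)$, and $G'$ can find the correct one. Thus $G'\geq_T\emptyset''$, a contradiction.
\end{proof}

\subsection{A $\Sigma^0_2$ instance}

To lower the complexity, we use the two properties of weak sets alternately. Since a weak set computes no p-cohesive set, any infinite set it computes has two infinite pieces, one $\prec$-below the other. Since it computes no dominating function, these pieces infinitely often visit a common interval of some primitive recursive partition of $\omega$. We then repeat the argument with these intervals in place of the integers.

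Comparing two numbers at each scale gives a word over $\{+,-\}$. Exchanging the two pieces in one round negates one block of this word and leaves the rest unchanged. This lets us adjust the number of occurrences of $+-$ to any residue. The idea of counting oscillations to defeat a partition relation comes from the set-theoretic work of Todor\v{c}evi\'c~\cite{Todorcevic}.

We use these residues to enumerate a $\Sigma^0_2$ set $A$ which is too thin to contain a weak infinite set. Whenever a number enters $\emptyset''$, we add a finite set to $A$. For a weak infinite set $G$, the jump $G'$ can find a stage after which this addition would hit $G$. So if $G$ avoids $A$, then $G'$ computes~$\emptyset''$.

\section{Iterated jump PA avoidance}\label{sec:pos}

This section proves Theorem~\ref{thm:pos}. We first deduce part (a) from part (b).

\begin{proof}[Proof of (a) from (b)]
Let $B=\emptyset^{(n)}$. Let $\Qcal$ be the class of $P\in2^\omega$ such that $P(e)=\Phi^B_e(e)$ whenever the latter halts with value $0$ or $1$. It suffices to show that a set $X\geq_TB$ computes a constant-bound enumeration of $\Qcal$ if and only if $X\gg B$. If $X\gg B$, it computes a member of $\Qcal$.

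Conversely, suppose $X$ computes a $k$-enumeration. For $e\in\omega$ and $a\leq k$, compute an index $u(e,a)$ of a program that waits for $\Phi^B_e(e)$ to halt, and outputs $1$ if the value is $a$ and $0$ otherwise. Consider the list for a length above all the $u(e,a)$. Each string $\tau$ in it \emph{names} the least $a\leq k$ with $\tau(u(e,a))=1$, if there is one. Some $a\leq k$ is not named, and this $a$ is not the value of $\Phi^B_e(e)$. By (F4), $X\gg B$.
\end{proof}

From now on, fix $n$, $Z$, $A$ and $\Qcal$ as in (b). Put $A^0=A$ and $A^1=\overline A$, and let $\Qcal_m$ be the set of strings of length $m$ that extend to members of $\Qcal$.

\subsection{Largeness classes}

Let $\beta\omega$ be the compact space of ultrafilters on $\omega$, and let $I$ be a finite non-empty set. For $\vec p\in(\beta\omega)^I$ and non-empty $e\subseteq I$, let $\vec p_e$ be the filter $\bigcap_{\nu\in e}p_\nu$. Given a family $H$ of finite sets, a set is \emph{$H$-free} if it includes no member of $H$.

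\begin{definition}
Let $\Mcal$ be a Scott set coded by $M$. An \emph{$\Mcal$-constraint} over $I$ is a pair $(H,e)$, where $\emptyset\neq e\subseteq I$ and $H$ is a family of finite sets that is c.e.\ in a member of $\Mcal$. A tuple $\vec p$ \emph{obeys} $(H,e)$ if no member of $\vec p_e$ is $H$-free. For a set $\Gamma$ of constraints, $[\Gamma]$ is the set of tuples obeying all of them.
\end{definition}

Constraints are given by indices relative to columns of $M$. When $|I|=1$, we omit $e$. The set $[\Gamma]$ is closed. For $Y\in\Mcal$, the property $Y\in p_\nu$ is expressed by the constraint $(\{\{x\}:x\in Y\},\{\nu\})$.

\begin{lemma}\label{lem:compact}
Let $\Gamma$ be a set of $\Mcal$-constraints over $I$.
\begin{itemize}
\item[(a)] If $[\Gamma]=\emptyset$, then for each $\vec p\in(\beta\omega)^I$ there are $(H,e)\in\Gamma$ and an $H$-free set in $\Mcal\cap\vec p_e$.
\item[(b)] If $\Gamma$ is $M'$-c.e., then ``$[\Gamma]=\emptyset$'' is $\Sigma^0_1(M')$, uniformly in an index of $\Gamma$.
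\end{itemize}
\end{lemma}

\begin{proof}
We claim that $[\Gamma]=\emptyset$ if and only if there are a finite $\Gamma^*\subseteq\Gamma$ and a partition $X_0,\dots,X_{k-1}$ of $\omega$ such that
\begin{equation}\label{eq:partition}
\text{for each $f:I\to k$ there is $(H,e)\in\Gamma^*$ for which $\textstyle\bigcup_{\nu\in e}X_{f(\nu)}$ is $H$-free.}
\end{equation}
This is sufficient because each ultrafilter contains a part.

Conversely, suppose $[\Gamma]=\emptyset$. The clopen sets $\{\vec p:Y\in\vec p_e\}$, for $(H,e)\in\Gamma$ and $H$-free $Y$, cover $(\beta\omega)^I$. Take a finite subcover, and let the $X_a$ be the atoms of the Boolean algebra generated by its sets $Y$. Given $f$, choose ultrafilters $p_\nu\ni X_{f(\nu)}$. Some set $Y$ of the subcover lies in the corresponding $\vec p_e$, and so includes $X_{f(\nu)}$ for all $\nu\in e$. This proves the claim.

For fixed $\Gamma^*$ and $k$, the partitions satisfying~\eqref{eq:partition} form a $\Pi^0_1$ class relative to a member of $\Mcal$. Its non-emptiness is uniformly decidable in $M'$, which gives (b). If non-empty, it has a member in $\Mcal$, which gives (a).
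\end{proof}

\subsection{Lower jumps}

For $j<n$, we define a set $N_j$, a Scott set $\Mcal_j\ni N_j$ coded by $M_j$, and an $M_j'$-c.e.\ set $\Gamma_j$ of $\Mcal_j$-constraints over a singleton, such that
\[
M_j'\equiv_TN_j'\equiv_TZ^{(j+1)}\qquad\text{and}\qquad[\Gamma_j]\neq\emptyset.
\]
At each level, $\Mcal_j$ is obtained from $N_j$ by (F3). Let $N_0=Z$, and let $\Gamma_0$ say that the ultrafilter contains all cofinite sets.

Suppose level $j<n-1$ is defined. Identify subsets of $\Mcal_j$ with their sets of column indices. By compactness and Lemma~\ref{lem:compact}(b), the traces $p\cap\Mcal_j$ of the ultrafilters $p\in[\Gamma_j]$ form a non-empty $\Pi^0_1(M_j')$ class. By (F3), choose a trace $U_j$ such that $N_{j+1}=U_j\oplus M_j'$ satisfies $N_{j+1}'\equiv_TZ^{(j+2)}$. Note that $\Mcal_j\subseteq\Mcal_{j+1}$.

Let $\Gamma_{j+1}$ consist of all $\Mcal_j$-constraints $H$ such that no member of $U_j$ is $H$-free. This set is $\Pi^0_1(N_{j+1})$, hence $M_{j+1}'$-computable. Lemma~\ref{lem:compact}(a) for $\Mcal_j$, applied to an ultrafilter with trace $U_j$, shows that $[\Gamma_{j+1}]\neq\emptyset$. Moreover $\Gamma_j\subseteq\Gamma_{j+1}$, and every $p\in[\Gamma_{j+1}]$ includes $U_j$.

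For a set $W$ of stems and a stem $\sigma$, put
\[
H(W,\sigma)=\{\rho\text{ finite}:\sigma<\rho\text{ and }\sigma\cup\rho\text{ meets }W\}.
\]
If $Y$ is $H(W,\sigma)$-free, then no set satisfying $(\sigma,Y)$ meets $W$.

\begin{lemma}\label{lem:collapse}
Suppose that $G$ is infinite and has the following properties for every $j<n-1$.
\begin{itemize}
\item[(G1)] For each $N_j$-c.e.\ set $W$ of stems, either $G$ meets $W$, or $G$ satisfies a pair $(\sigma,Y)$ where $Y\in U_j$ is $H(W,\sigma)$-free.
\item[(G2)] For each $N_{j+1}$-c.e.\ set $V$ of pairs $(\tau,Y)$ with $Y\in U_j$, either $G$ satisfies a member of $V$, or only finitely many $\tau\sqsubseteq G$ occur as stems in $V$.
\end{itemize}
Then $(G\oplus Z)^{(n)}\leq_T(G\oplus N_{n-1})'$.
\end{lemma}

\begin{proof}
By induction, it suffices to show that $(G\oplus N_j)''\leq_T(G\oplus N_{j+1})'$ for $j<n-1$. A $\Pi^0_2(G\oplus N_j)$ statement has the form ``$G$ meets every $W_x$'', with $W_x$ uniformly $N_j$-c.e. The set
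\[
V=\{(\tau,Y):Y\in U_j\text{ and $Y$ is $H(W_x,\tau)$-free for some }x\}
\]
is $N_{j+1}$-c.e., uniformly in the statement.

If the statement holds, then $G$ satisfies no member of $V$. By (G2), only finitely many $\tau\sqsubseteq G$ occur in $V$. If it fails at $x$, then (G1) gives a pair $(\sigma,Y)$ for $W_x$, and $(\tau,Y)\in V$ whenever $\sigma\sqsubseteq\tau\sqsubseteq G$.

So the statement holds exactly when only finitely many $\tau\sqsubseteq G$ occur in $V$, which is a $\Sigma^0_2(G\oplus N_{j+1})$ property. Thus both $(G\oplus N_j)''$ and its complement are $\Sigma^0_2(G\oplus N_{j+1})$.
\end{proof}

For the rest of the section, $N,\Mcal,M,\Gamma$ denote the objects of level $n-1$. In particular, $A\leq_TM'$, and $M'$ computes no constant-bound enumeration of $\Qcal$.

\subsection{Forcing conditions}

\begin{definition}
A \emph{condition} consists of a finite non-empty set $I$, a non-empty class $C\subseteq[\Gamma]^I$ defined by an $M'$-c.e.\ set of $\Mcal$-constraints, and a finite family of \emph{branches} $b=(i_b,e_b,\sigma_b,X_b)$, subject to the following.
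\begin{itemize}
\item[(1)] $i_b<2$, $\emptyset\neq e_b\subseteq I$, $\sigma_b\subseteq A^{i_b}$ is a stem, $X_b\in\Mcal$, and $\sigma_b<X_b$.
\item[(2)] $X_b\in\vec p_{e_b}$ for every $\vec p\in C$.
\item[(3)] Say that $b$ is \emph{valid} at $\vec p$ if $A^{i_b}\in\vec p_{e_b}$. At every $\vec p\in C$, some branch is valid.
\item[(4)] Every branch is valid at some $\vec p\in C$.
\end{itemize}
\end{definition}

After each operation below, we restore (4) by deleting the branches that are valid nowhere. By (3), at least one branch remains. A stem $\tau$ is \emph{admissible} for $b$ if $\tau=\sigma_b\cup\rho$ for some finite $\rho\subseteq X_b\cap A^{i_b}$.

\begin{definition}
An \emph{extension} of a condition with class $C$ is a condition with class $C^*$ in which each branch $b^*$ is assigned a \emph{parent} $b$ in the first condition, so that:
\begin{itemize}
\item[(1)] $i_{b^*}=i_b$, the stem $\sigma_{b^*}$ is admissible for $b$, and $X_{b^*}\subseteq X_b$;
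\item[(2)] for each $\vec q\in C^*$ there is $\vec p\in C$ with $\vec q_{e_{b^*}}\subseteq\vec p_{e_b}$.
\end{itemize}
\end{definition}

Extensions compose. The basic example is the following. Let $\tau$ be admissible for $b$, and let $Y\in\Mcal\cap\vec p_{e_b}$ for some $\vec p\in C$. To \emph{restrict $b$ to $(\tau,Y)$}, replace $\sigma_b$ by $\tau$, $X_b$ by the part of $X_b\cap Y$ above $\tau$, and $C$ by $\{\vec p\in C:Y\in\vec p_{e_b}\}$. The stems and reservoirs of the other branches are unchanged. Since all ultrafilters in $[\Gamma]$ are non-principal, the result is an extension.

\begin{definition}
Let $W$ be an $N$-c.e.\ set of stems. A branch $b$ is \emph{committed} to $W$ if every $\vec p\in C$ obeys $(H(W,\tau),e_b)$ for every $\tau$ admissible for $b$.
\end{definition}

\begin{lemma}\label{lem:commit}
If $b$ is committed to $W$, then so are its children in any extension, and $X_b\cap A^{i_b}$ is not $H(W,\sigma_b)$-free.
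\end{lemma}

\begin{proof}
A stem admissible for a child is admissible for its parent, so the first claim follows from clause (2) of the definition of extension. For the second, $X_b\cap A^{i_b}\in\vec p_{e_b}$ for any $\vec p\in C$ at which $b$ is valid.
\end{proof}

\subsection{Requirements}

The first lemma supplies the genericity needed in Lemma~\ref{lem:collapse}.

\begin{lemma}\label{lem:generic}
For each requirement below, every condition has an extension in which all branches $b$ satisfy that requirement.
\begin{itemize}
\item[(a)] Given $\ell$: the stem $\sigma_b$ has at least $\ell$ elements.
\item[(b)] Given an $N$-c.e.\ set $W$ of stems: either $\sigma_b$ meets $W$, or $X_b\cap A^{i_b}$ is $H(W,\sigma_b)$-free. In the second case, for each $j<n-1$ such that $W$ is $N_j$-c.e., $X_b$ is included in an $H(W,\sigma_b)$-free member of $U_j$.
\item[(c)] Given $j<n-1$ and $V$ as in (G2): either $X_b\subseteq Y$ for some $(\sigma_b,Y)\in V$, or no stem $\sigma_b\cup\rho$ with $\rho\subseteq X_b$ occurs in $V$.
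\end{itemize}
\end{lemma}

\begin{proof}
We treat the branches one at a time. Treating one branch may delete others, but does not alter their stems or reservoirs.

(a) By validity, $X_b\cap A^{i_b}$ is infinite. Restrict $b$ to $(\tau,\omega)$ for a large enough admissible $\tau$.

(b) If some admissible $\tau$ meets $W$, restrict $b$ to $(\tau,\omega)$. Otherwise $X_b\cap A^{i_b}$ is $H$-free, where $H=H(W,\sigma_b)$. By validity, this set belongs to an ultrafilter in $[\Gamma]$. If $W$ is $N_j$-c.e.\ with $j<n-1$, it follows that $H\notin\Gamma_{j+1}$. So some $Y\in U_j$ is $H$-free, and we restrict $b$ to $(\sigma_b,Y)$. We do this for each such $j$.

(c) If some $(\tau,Y)\in V$ has $\tau$ admissible, restrict $b$ to it. Otherwise $X_b\cap A^{i_b}$ is $H$-free, where $H=\{\rho>\sigma_b:\sigma_b\cup\rho\text{ occurs in }V\}$. There are two cases.

If some tuple in $C$ obeys $(H,e_b)$, add this constraint. Then $b$ is valid nowhere, and is deleted.

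If no tuple in $C$ obeys it, apply Lemma~\ref{lem:compact}(a) to some $\vec p\in C$ and to the constraints of $C$ together with $(H,e_b)$. We obtain an $H$-free $Y\in\Mcal\cap\vec p_{e_b}$, and restrict $b$ to $(\sigma_b,Y)$.
\end{proof}

Now fix $k\geq1$ and a Turing functional $\Psi$, whose outputs we read as finite sets of strings. For $m\in\omega$ and $S\subseteq2^m$, the statement ``$\Psi^{(G\oplus N)'}(m)$ halts with output disjoint from $S$'' is $\Sigma^0_2(G\oplus N)$. Choose uniformly $N$-c.e.\ sets $W_{m,S,x}$ such that, for infinite $G$, it holds exactly when $G$ fails to meet $W_{m,S,x}$ for some $x$.

A family $\Tcal$ of subsets of $2^m$ is \emph{$k$-wide} if no set of at most $k$ strings intersects all its members. A $k$-wide family is non-empty. If a $ku$-wide family is divided into $u$ parts, one part is $k$-wide.

\begin{lemma}\label{lem:requirement}
Every condition has an extension in which each branch $b$ satisfies one of the following for some $m$.
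\begin{itemize}
\item[(i)] $X_b$ is $H(W_{m,\Qcal_m,x},\sigma_b)$-free for some $x$.
\item[(ii)] For some $k$-wide family $\Tcal$ of subsets of $2^m$, $b$ is committed to $W_{m,S,x}$ for all $S\in\Tcal$ and all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a branch \emph{pending} if it satisfies (i) for no $m$. Let $C_{m,S}$ be the class of $\vec p\in C$ that obey $(H(W_{m,S,x},\tau),e_b)$ for all pending $b$, all $\tau$ admissible for $b$, and all $x$. Since $A\leq_TM'$, these constraints are $M'$-c.e.\ uniformly in $m$ and $S$.

Suppose $C_{m,\Qcal_m}=\emptyset$ for some $m$, and take $\vec p\in C$. Lemma~\ref{lem:compact}(a) gives a pending $b$, an admissible $\tau$, a number $x$, and an $H(W_{m,\Qcal_m,x},\tau)$-free set $Y\in\Mcal\cap\vec p_{e_b}$. Restricting $b$ to $(\tau,Y)$ lowers the number of pending branches. After finitely many such steps, we may assume that $C_{m,\Qcal_m}\neq\emptyset$ for all $m$.

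Let $u$ be the number of branches, and let $\Scal_m=\{S\subseteq2^m:C_{m,S}\neq\emptyset\}$. These families are uniformly co-c.e.\ in $M'$, and $\Qcal_m\in\Scal_m$. Some $\Scal_m$ is $ku$-wide. Otherwise, for each $m$, the oracle $M'$ could find a set of at most $ku$ strings of length $m$ intersecting all members of $\Scal_m$, and this would be a $ku$-enumeration of $\Qcal$.

Fix such an $m$. The extension has index set $\Scal_m\times I$ and class $\prod_{S\in\Scal_m}C_{m,S}$. Each branch $b$ has a child $(i_b,\Tcal\times e_b,\sigma_b,X_b)$ for each $k$-wide $\Tcal\subseteq\Scal_m$. At a tuple $(\vec p^{\,S})_{S\in\Scal_m}$, the filter of this child is $\bigcap_{S\in\Tcal}\vec p^{\,S}_{e_b}$. This gives clause (2) in the definitions of condition and of extension. It also shows that the children of pending branches satisfy (ii). The other children inherit (i).

It remains to find a valid branch at each tuple $(\vec p^{\,S})_S$. For each $S$, choose an old branch valid at $\vec p^{\,S}$. One branch $b$ is chosen for a $k$-wide family $\Tcal$ of sets $S$, and the corresponding child is valid.
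\end{proof}

\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{thm:pos}(b)]
Start with $I$ a singleton, $C=[\Gamma]$, and the branches $(i,I,\emptyset,\omega)$ for $i<2$. Build a sequence of extensions in which each of the countably many instances of Lemmas~\ref{lem:generic} and~\ref{lem:requirement} is applied infinitely often. By K\"onig's lemma, we can choose one branch from each condition so that each is the parent of the next.

Let $G$ be the union of their stems. It is a solution to $A$ by Lemma~\ref{lem:generic}(a), and it satisfies $(\sigma_b,X_b)$ for every chosen branch $b$. By Lemma~\ref{lem:generic}(b,c), it has properties (G1) and (G2). Hence $(G\oplus Z)^{(n)}\leq_T(G\oplus N)'$. By Lemmas~\ref{lem:commit} and~\ref{lem:generic}(b), $G$ meets every set to which a chosen branch is committed.

Fix $\Psi$ and $k$, and consider the chosen branch after an application of Lemma~\ref{lem:requirement}. In case (i), $\Psi^{(G\oplus N)'}(m)$ is disjoint from $\Qcal_m$. In case (ii), it either diverges or intersects every member of a $k$-wide family, and then it has more than $k$ elements. In neither case is $\Psi^{(G\oplus N)'}$ a $k$-enumeration of $\Qcal$.
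\end{proof}

\section{Jump PA encoding}\label{sec:neg}

The remaining results rest on two theorems. Their proofs relativize to any oracle $Z$, with functions primitive recursive in $Z$ in place of primitive recursive ones, and with ``$X$ is weak'' meaning $(X\oplus Z)'\not\gg Z'$.

\begin{theorem}\label{thm:sigma2}
Some $\Sigma^0_2$ set has no weak solution.
\end{theorem}

\begin{theorem}\label{thm:coloring}
There is a computable $f:\omega^2\to\omega$ with the following property. Let $X_0,X_1$ be infinite sets with $X_0\oplus X_1$ weak, let $q\geq1$, and let $a$ be an integer. Then some $x\in X_0$ satisfies $f(x,y)\equiv a\pmod q$ for infinitely many $y\in X_1$.
\end{theorem}

We begin with their consequences.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Relativize Theorem~\ref{thm:sigma2} to $Z^{(n-1)}$, and use $(G\oplus Z^{(n-1)})'\leq_T(G\oplus Z)^{(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
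If $D\not\gg\emptyset^{(n)}$, apply Theorem~\ref{thm:pos}(a) to a set $Z$ with $Z^{(n)}\equiv_TD$, given by (F5). For the converse we treat $n=1$; the general case follows by relativizing to $\emptyset^{(n-1)}$.

Consider the sets $A$ such that, for each $\ell$, infinitely many $y$ satisfy $f(x,y)\equiv A(x)\pmod2$ for all $x<\ell$. They form a non-empty $\Pi^0_1(\emptyset')$ class, so any $D\gg\emptyset'$ computes a member $A$. Let $G$ be a solution, on which $A$ has constant value $i$. Then $G$ computes an increasing sequence $(y_\ell)$ with $f(x,y_\ell)\equiv i\pmod2$ for all $x\in G\cap[0,\ell)$. By Theorem~\ref{thm:coloring}, applied to $G$ and $\{y_\ell:\ell\in\omega\}$ with $q=2$ and $a=1-i$, the set $G$ is not weak.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
By (F1) and relativization, it suffices to give instances with no weak solution, computable ones in the case of the computable reductions. For $\rt^1_2$ and $\Sub{\Sigma^0_2}$, this is Theorem~\ref{thm:sigma2}.

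Let $f$ be as in Theorem~\ref{thm:coloring}. For $\ipt^2_2$, color $x<y$ by the parity of $f(x,y)$. For $\ts^2$, color $x<y$ by the exponent of $2$ in $f(x,y)+1$. In both cases, each color corresponds to a residue class of values of $f$, so Theorem~\ref{thm:coloring} rules out weak solutions.

For $\emo$, given $x<y$, let $x$ beat $y$ if $f(x,y)$ is even, and let $y$ beat $x$ otherwise. Suppose $G$ is infinite, transitive and weak. For $z\in G$, let $X_0$ be the set of elements of $G$ that beat $z$, and $X_1$ the set of those beaten by $z$. Every element of $X_0$ beats every element of $X_1$, so by Theorem~\ref{thm:coloring} one of these sets is finite.

Thus, for each $z\in G$, the parity of $f(z,y)$ has a limit as $y$ ranges over $G$. These limits form a $\Delta^0_2(G)$ coloring of $G$. Identify $G$ with $\omega$ by its increasing enumeration. Theorem~\ref{thm:pos}(a) then gives an infinite $X\subseteq G$ on which the limit is constant, with $X\oplus G$ weak. This contradicts Theorem~\ref{thm:coloring} for $X$ and $G$.
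\end{proof}

\subsection{Clocks}

A \emph{clock} is a non-decreasing unbounded function $e:\omega\to\omega$. It is \emph{$g$-slow} if $e(g(t))\leq e(t)+1$ for almost all $t$.

\begin{lemma}\label{lem:clocks}
There are primitive recursive clocks $h_0,h_1,\dots$, with a $\emptyset''$-computable sequence of primitive recursive indices, such that the clocks
\[
e_0=\mathrm{id},\qquad e_{i+1}=h_i\circ e_i
\]
include a $g$-slow one for each computable $g$. There is also a $\emptyset'$-computable clock $s$ that is $g$-slow for all computable $g$.
\end{lemma}

\begin{proof}
Given a program for a total function $F$, let $T(a)$ be the least $b>a$ such that $F(0),\dots,F(a)$ all halt within $b$ steps with values below $b$. Let $h(a)$ be the greatest $j$ such that the iterate $T^j(0)$ is at most $a$. The relation $T(a)\leq b$ is primitive recursive, so $h$ is a primitive recursive clock, uniformly in the program. If $h(a)=j$, then $F(a)<T(a)\leq T^{j+2}(0)$. Hence $h(F(a))\leq h(a)+1$.

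Using $\emptyset''$, list programs for all total computable functions $g_0,g_1,\dots$. Obtain $h_i$ by applying this construction to
\[
F(a)=\max\bigl(\{0\}\cup\{e_i(g_i(t)):e_i(t)\leq a\}\bigr).
\]
Then $e_{i+1}$ is $g_i$-slow. To obtain $s$, apply the construction relative to $\emptyset'$ to a $\emptyset'$-computable function dominating all computable functions.
\end{proof}

Fix a weak set $X$. A \emph{sequence} will mean an $X$-computable sequence $\bx=(x_k)$ of natural numbers tending to infinity. A \emph{thinning} is a strictly increasing $X$-computable function $\alpha$, and $\bx\alpha$ is the sequence $(x_{\alpha(k)})$.

\begin{lemma}\label{lem:windows}
Let $\bx^u$, for $u\in U$, be finitely many sequences.
\begin{itemize}
\item[(a)] There are a thinning $\alpha$ and a level $i$ such that $e_j(x^u_{\alpha(k)})$ is independent of $u$, for all $k$ and all $j\geq i$.
\item[(b)] For infinitely many $k$, the value $s(x^u_k)$ is independent of $u$.
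\end{itemize}
\end{lemma}

\begin{proof}
Let $J_k$ be the least interval containing all the $x^u_k$. Given $t$, use $X$ to find $k,k'\geq t$ with $\{t\}<J_k<J_{k'}$, and put $F(t)=\max J_{k'}$. Since $X$ is weak, some computable $g$ satisfies $F(t)\leq g(t)$ for infinitely many $t$.

For large such $t$, a $g$-slow clock takes at most two values on $[t,F(t)]$, so it is constant on $J_k$ or on $J_{k'}$. Every $g$-slow clock is therefore constant on $J_k$ for infinitely many $k$. Applied to $s$, this gives (b). For a $g$-slow $e_i$, the set of these $k$ is $X$-computable, which gives (a).
\end{proof}

\subsection{Signs}

\begin{definition}
Let $\bx,\by$ be sequences.
\begin{itemize}
\item[(1)] Write $\bx\sim_i\by$ if, for each $m$, we have $R_m(e_i(x_k))=R_m(e_i(y_k))$ for almost all $k$.
\item[(2)] Say that $\bx,\by$ are \emph{separated at level $i$} if there are distinct binary strings $\xi,\eta$ of the same length such that, for almost all $k$, $\widehat{e_i(x_k)}$ begins with $\xi$ and $\widehat{e_i(y_k)}$ begins with $\eta$. Their \emph{sign} at level $i$ is then $+$ if $\xi$ is lexicographically smaller than $\eta$, and $-$ otherwise.
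\end{itemize}
\end{definition}

The relation $\sim_i$ is an equivalence relation, preserved by applying a common thinning. It implies $\sim_{i+1}$, because each set $h_i^{-1}(R_m)$ is primitive recursive.

Separation at level $i$ and its sign are preserved when either sequence is thinned, or replaced by a $\sim_i$-equivalent one. Exchanging the two sequences reverses the sign.

\begin{lemma}\label{lem:block}
Let $\bx,\by$ be sequences, possibly equal, and let $i\in\omega$. There are thinnings $\alpha,\beta$ and a level $i'>i$ such that $\bx\alpha,\by\beta$ are separated at every level in $[i,i')$, and $\bx\alpha\sim_{i'}\by\beta$.
\end{lemma}

\begin{proof}
The range of $e_i\circ\bx$ has an infinite $X$-computable subset, which cannot be p-cohesive. So there are two distinct strings of equal length, each of which begins $\widehat{e_i(x_k)}$ for infinitely many $k$. Some string of that length begins $\widehat{e_i(y_k)}$ for infinitely many $k$, and it differs from one of the two. Thinning $\bx$ and $\by$ separately, we may thus assume they are separated at level $i$.

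By Lemma~\ref{lem:windows}(a), after a common thinning we have $\bx\sim_{i''}\by$ for some $i''>i$. Now consider $j=i+1,i+2,\dots$ in turn. If $\bx\sim_j\by$, stop and put $i'=j$. Otherwise, for some $m$, we have $R_m(e_j(x_k))\neq R_m(e_j(y_k))$ for infinitely many $k$. By the pigeonhole principle, a common thinning separates the two sequences at level $j$. The process stops at or before $i''$.
\end{proof}

\subsection{Oscillation}

By the limit lemma, there is a $\emptyset'$-computable array of indices of primitive recursive functions $h_{i,t}$ such that, for each $i$, $h_{i,t}=h_i$ for almost all $t$. For $x\in\omega$, put
\[
e^x_0=\mathrm{id},\qquad e^x_{i+1}=h_{i,s(x)}\circ e^x_i.
\]
The function $e^x_i$ depends only on $i$ and $s(x)$. For each $i$, it equals $e_i$ for almost all $x$.

\begin{definition}
The \emph{sign word} of $(x,y)$ is $\delta_0\delta_1\cdots\delta_{s(x)}$, where $\delta_i$ is $+$ if $e^x_i(x)\prec e^x_i(y)$, and $-$ otherwise. A \emph{descent} of a word is a position $i$ with $\delta_i=+$ and $\delta_{i+1}=-$. Let $c_n(x,y)$ be the number of descents $i\geq n$ in the sign word of $(x,y)$.
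\end{definition}

The function $c_n(x,\cdot)$ is primitive recursive, with an index that $\emptyset'$ computes from $n$ and $x$. If $\bx,\by$ are separated at level $i$, then for all large $k$ and $l$, letter $i$ of the sign word of $(x_k,y_l)$ is their sign at that level.

The next lemma is the combinatorial core of this section. It says that finitely many of these counts can be shifted simultaneously by any residue.

\begin{lemma}\label{lem:osc}
Let $\bx^u$ $(u\in U)$ and $\by^v$ $(v\in V)$ be finite non-empty families of sequences. Let $r\in\omega$ and $q\geq1$. There are integers $o(n,u,v)$ such that, for every integer $a$, infinitely many $k$ have both of the following properties.
\begin{itemize}
\item[(1)] The value $s(x^u_k)$ is independent of $u$.
\item[(2)] For infinitely many $l$,
\[
c_n(x^u_k,y^v_l)\equiv o(n,u,v)+a\pmod q\qquad\text{for all }n\leq r,\ u\in U,\ v\in V.
\]
\end{itemize}
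\end{lemma}

\begin{proof}
We are free to apply one thinning to all the $\bx^u$ and another to all the $\by^v$.

\smallskip
\emph{Step 1: the low levels.}
By Lemma~\ref{lem:windows}(a), we may assume that, for some $i\geq r$, the sequence $e_i\circ\bx^u$ is independent of $u$ and $e_i\circ\by^v$ is independent of $v$. By repeated use of Lemma~\ref{lem:block}, we may assume that each pair $\bx^u,\by^v$ is separated at each level below $i$.

Apply that lemma once more, at level $i$, to any one pair. We obtain $i_0>i$ such that all pairs $\bx^u,\by^v$ are separated at all levels below $i_0$, and all the sequences are $\sim_{i_0}$-equivalent. Let $w^{u,v}$ be the word of their signs on $[0,i_0)$. Its last letter does not depend on $u,v$. Let $o(n,u,v)$ be its number of descents at positions $\geq n$.

\smallskip
\emph{Step 2: independent blocks.}
Put $d=2q$, and let $\bz_0$ be one of the $\bx^u$. For $t<d$, apply Lemma~\ref{lem:block} to $\bz_t,\bz_t$ at level $i_t$. This gives thinnings $\alpha^+_t,\alpha^-_t$ and a level $i_{t+1}>i_t$ such that $\bz_t\alpha^+_t,\bz_t\alpha^-_t$ are separated on $[i_t,i_{t+1})$ and are $\sim_{i_{t+1}}$-equivalent. Let $w_t$ be the non-empty word of their signs on this interval, and put $\bz_{t+1}=\bz_t\alpha^+_t$.

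For $\epsilon\in\{+,-\}^t$, write $\alpha^\epsilon=\alpha_0^{\epsilon_0}\circ\dots\circ\alpha_{t-1}^{\epsilon_{t-1}}$. By induction on $t\leq d$,
\begin{equation}\label{eq:cube}
\bx^u\alpha^\epsilon\ \sim_{i_t}\ \bz_t\ \sim_{i_t}\ \by^v\alpha^{-\epsilon}.
\end{equation}
Indeed, if $\bx\sim_{i_t}\bz_t$, then $\bx\alpha_t^{\pm}\sim_{i_t}\bz_t\alpha_t^{\pm}\sim_{i_{t+1}}\bz_{t+1}$.

Now let $\epsilon$ have length $d$. On $[i_t,i_{t+1})$, the pair $\bx^u\alpha^\epsilon,\by^v\alpha^{-\epsilon}$ is separated with the same signs as the pair $\bz_t\alpha_t^{\epsilon_t},\bz_t\alpha_t^{-\epsilon_t}$. This follows from~\eqref{eq:cube} for the first $t$ letters of $\epsilon$, since later thinnings preserve signs. These signs form the word $\epsilon_tw_t$, meaning $w_t$ if $\epsilon_t=+$ and its letterwise negation otherwise.

\smallskip
\emph{Step 3: the high levels.}
Apply Lemma~\ref{lem:windows}(a) to all the sequences $\bx^u\alpha^\epsilon$ and $\by^v\alpha^{-\epsilon}$ together. Let $\gamma$ be the thinning and $i^*>i_d$ a level so obtained. By repeated use of Lemma~\ref{lem:block}, choose thinnings $\beta,\beta'$ such that $\bz_d\gamma\beta,\bz_d\gamma\beta'$ are separated on $[i_d,i^*)$. Put
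\[
\bx^{u,\epsilon}=\bx^u\alpha^\epsilon\gamma\beta,\qquad\by^{v,\epsilon}=\by^v\alpha^{-\epsilon}\gamma\beta'.
\]
By~\eqref{eq:cube}, this pair is separated on $[i_d,i^*)$ with signs independent of $u,v,\epsilon$. Moreover, $e_{i^*}(x^{u,\epsilon}_k)$ depends only on $k$, and $e_{i^*}(y^{v,\epsilon}_l)$ only on $l$.

By Lemma~\ref{lem:windows}(b), there are infinitely many $k$ for which all the numbers $x^{u,\epsilon}_k$ have the same $s$-value. Take such a $k$ large enough. Then these numbers $x$ share the functions $e^x_j$, which equal $e_j$ for $j\leq i^*$ and factor through $e_{i^*}$ for $j\geq i^*$. For all large $l$, the sign word of $(x^{u,\epsilon}_k,y^{v,\epsilon}_l)$ is therefore the concatenation
\[
w^{u,v}\ (\epsilon_0w_0)\ (\epsilon_1w_1)\cdots(\epsilon_{d-1}w_{d-1})\ w'_{k,l},
\]
where $w'_{k,l}$ does not depend on $u,v,\epsilon$.

\smallskip
\emph{Step 4: counting.}
Choose $\epsilon^0$ so that each block $\epsilon^0_tw_t$ begins with the letter immediately preceding it. This choice is independent of $u,v$. For $0<m<q$, obtain $\epsilon^m$ from $\epsilon^0$ by negating coordinates $0,2,\dots,2m-2$.

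Each negated block creates a change of sign at each of its two ends, and keeps its number of internal changes. The letter at position $i_0-1$ and the last letter of the word are unaffected. Changes from $+$ to $-$ alternate with changes from $-$ to $+$, so the number of descents at positions $\geq i_0-1$ grows by exactly $m$. Thus there is an integer $\theta(k,l)$ with
\[
c_n(x^{u,\epsilon^m}_k,y^{v,\epsilon^m}_l)=o(n,u,v)+\theta(k,l)+m
\]
for all $n\leq r$, all $u,v$, and all $m<q$.

Given $a$ and $k$, some $m<q$ satisfies $\theta(k,l)+m\equiv a\pmod q$ for infinitely many $l$. The index $\alpha^{\epsilon^m}\gamma\beta(k)\geq k$ then has properties (1) and (2), as witnessed by the indices $\alpha^{-\epsilon^m}\gamma\beta'(l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coloring}]
Approximate a primitive recursive index of $c_0(x,\cdot)$ by the limit lemma. Let $f(x,y)$ be the value at $y$ of the stage $y$ approximation. Then $f$ is computable, and for each $x$ we have $f(x,y)=c_0(x,y)$ for almost all $y$. Apply Lemma~\ref{lem:osc}, with $X=X_0\oplus X_1$ and $r=0$, to the increasing enumerations of $X_0$ and $X_1$.
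\end{proof}

\subsection{Construction}

We now build the set $A$ of Theorem~\ref{thm:sigma2}.

\begin{definition}
Let $\pi_n(x)<2^{n^2}$ be the number whose binary digits are the bits $R_m(e^x_j(x))$ for $j,m<n$. Write $x\approx_nx'$ if $s(x)=s(x')$ and $e^x_n(x)=e^{x'}_n(x')$. The numbers $x,x'$ are in \emph{$n$-conflict} if $x\approx_nx'$ and $\pi_n(x)\neq\pi_n(x')$.
\end{definition}

These notions are uniformly $\emptyset'$-computable. Each single $\pi_n$ is computable, since it agrees almost everywhere with a primitive recursive function. The equivalence relation $\approx_n$ has finite classes. If $x\approx_nx'$ and $m\geq n$, then $x\approx_mx'$ and $c_m(x,\cdot)=c_m(x',\cdot)$. An $n$-conflict is also an $m$-conflict for every $m\geq n$.

Fix a computable sequence of distinct primes $q_n>2\cdot2^{n^2}$, and a $\emptyset'$-computable injective enumeration $k_0,k_1,\dots$ of $\emptyset''$. We say that $n$ \emph{acts at stage $y$} if $n=k_y$. At that stage, $n$ \emph{enumerates} into $A$ every $x<y$ such that
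\begin{itemize}
\item[(A1)] $c_n(x,y)\equiv\pi_n(x)\pmod{q_n}$, and
\item[(A2)] $x$ is not in $n$-conflict with any number enumerated at an earlier stage.
\end{itemize}
The set $A$ is c.e.\ in $\emptyset'$, hence $\Sigma^0_2$.

\begin{lemma}\label{lem:noconflict}
If $x$ is enumerated by $n\geq r$ and $x'$ by $n'\geq r$, then $x,x'$ are not in $r$-conflict.
\end{lemma}

\begin{proof}
Suppose they are. If the two stages differ, (A2) fails at the later one. If both stages equal $y$, then $n=n'$ and $x\approx_nx'$, so $c_n(x,y)=c_n(x',y)$. By (A1), $\pi_n(x)=\pi_n(x')$, a contradiction.
\end{proof}

\subsection{Verification}

\begin{lemma}\label{lem:inside}
No infinite subset of $A$ is weak.
\end{lemma}

\begin{proof}
For each $r$, the numbers $n<r$ enumerate only finitely many elements, and each of these is in $r$-conflict with finitely many numbers. By Lemma~\ref{lem:noconflict}, $A$ contains only finitely many pairs in $r$-conflict.

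Suppose $G\subseteq A$ is infinite and weak, and take $X=G$. By Lemma~\ref{lem:block}, there are sequences $\bx,\bx'$ in $G$ that are separated at level $0$. By Lemma~\ref{lem:windows}(a), we may assume that $e_r\circ\bx=e_r\circ\bx'$ for some $r$ exceeding the length of the separating strings. By Lemma~\ref{lem:windows}(b), $s(x_k)=s(x'_k)$ for infinitely many $k$. For all large such $k$, the numbers $x_k,x'_k$ are in $r$-conflict, a contradiction.
\end{proof}

For subsets of $\overline A$, we must find elements that satisfy (A1) and are not blocked by (A2). The primes will prevent blocking by the numbers between $n$ and some $r$. A pair of candidates will deal with all numbers $\geq r$ at once.

\begin{definition}
Let $n<r$. An \emph{$(n,r)$-pair} is a pair $x\approx_rx'$ such that $R_m(e^x_n(x))\neq R_m(e^{x'}_n(x'))$ for some $m<r$. A tuple $\vec y=(y_n,\dots,y_{r-1})$ \emph{selects} $x$ if
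\[
c_n(x,y_n)\equiv\pi_n(x)\pmod{q_n}
\qquad\text{and}\qquad
\bigl(c_m(x,y_m)\bmod q_m\bigr)\geq2^{m^2}\quad\text{for }n<m<r.
\]
It selects a pair if it selects both members.
\end{definition}

If $(x,x')$ is an $(n,r)$-pair, $z\approx_nx$ and $z'\approx_nx'$, then $z,z'$ are in $r$-conflict.

\begin{lemma}\label{lem:select}
Let $G$ be infinite and weak, and let $n\in\omega$. There is $r>n$ such that, for every $t$, some $b>t$ has the following property: each tuple $\vec y$ with all entries $\geq b$ selects an $(n,r)$-pair in $G\cap[t,b)$.
\end{lemma}

\begin{proof}
Take $X=G$. Splitting repeatedly by Lemma~\ref{lem:block}, we obtain sequences $\bx^0,\dots,\bx^{q_n}$ in $G$ that are pairwise separated at level $n$. Thin them so that $\pi_n$ has a constant value $\pi^u$ on each $\bx^u$. By Lemma~\ref{lem:windows}(a), we may assume that $e_r\circ\bx^u$ is independent of $u$, for some $r>n$ exceeding the lengths of all the separating strings. Whenever $k$ is large and $s(x^u_k)$ is independent of $u$, any two of the $x^u_k$ form an $(n,r)$-pair.

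Suppose the conclusion fails for this $r$ and some $t$. Let $P_b(\vec y)$ say that $\vec y$ selects no $(n,r)$-pair in $G\cap[t,b)$. For each $l$, some $\vec y$ with all entries $\geq l$ satisfies $P_b$ for every $b\leq l$.

Each $P_b$ is primitive recursive, with an index that $G'$ computes from $b$. By the limit lemma, there is a $G$-computable array of primitive recursive predicates $P_{b,w}$ such that, for each $b$, $P_{b,w}=P_b$ for almost all $w$. Given $l$, search for $w\geq l$ and a tuple $\vec y_l=(y^n_l,\dots,y^{r-1}_l)$ with all entries $\geq l$ that satisfies $P_{b,w}$ for every $b\leq l$. The search ends. This defines $G$-computable sequences $\by^n,\dots,\by^{r-1}$ such that, for each $b$, $P_b(\vec y_l)$ holds for almost all $l$. So each $(n,r)$-pair in $G\cap[t,\infty)$ is selected by $\vec y_l$ for only finitely many $l$.

Apply Lemma~\ref{lem:osc} to the $\bx^u$ and the $\by^m$, with $q=q_n\cdots q_{r-1}$. There are $q_n+1$ indices $u$, so some $u\neq u'$ satisfy
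\[
o(n,u,n)-\pi^u\equiv o(n,u',n)-\pi^{u'}\pmod{q_n}.
\]
By the Chinese remainder theorem, choose $a$ such that
\begin{itemize}
\item $o(n,u,n)+a\equiv\pi^u\pmod{q_n}$, and
\item for $n<m<r$, both $o(m,u,m)+a$ and $o(m,u',m)+a$ have residue at least $2^{m^2}$ modulo $q_m$.
\end{itemize}
This is possible because the second demand excludes at most $2\cdot2^{m^2}<q_m$ residues modulo $q_m$. For a large $k$ given by Lemma~\ref{lem:osc}, $(x^u_k,x^{u'}_k)$ is an $(n,r)$-pair in $G\cap[t,\infty)$ selected by $\vec y_l$ for infinitely many $l$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma2}]
By Lemma~\ref{lem:inside}, it remains to exclude an infinite weak set $G$ disjoint from $A$. We show that $G'$ would compute $\emptyset''$, which is impossible for a weak set.

Suppose we have decided which numbers below $n$ belong to $\emptyset''$. Find $t_0$ greater than every stage at which one of them acts. Search for $r>n$ and $t_0\leq t_1<t<b$ such that
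\begin{itemize}
\item[(1)] $s(t_1)<s(t)$;
\item[(2)] no $m<r$ acts at a stage in $[t_1,b)$;
\item[(3)] each $\vec y=(y_n,\dots,y_{r-1})$ with all entries $\geq b$ selects an $(n,r)$-pair in $G\cap[t,b)$.
\end{itemize}
These conditions are decidable in $G'$, since (3) is a $\Pi^0_1$ statement whose index $G'$ computes. The search ends: take $r$ from Lemma~\ref{lem:select}, then $t_1\geq t_0$ beyond all actions of numbers below $r$, then $t$ satisfying (1), and finally $b$ from that lemma.

We claim that $n$ does not act at any stage $\geq b$. This lets $G'$ decide whether $n\in\emptyset''$, and completes the recursion.

Suppose $n$ acts at a stage $y_n\geq b$. For $n<m<r$, let $y_m$ be the stage at which $m$ acts if that stage exists and is at least $b$, and let $y_m=b$ otherwise. By (3), $\vec y$ selects an $(n,r)$-pair $(x,x')$ in $G\cap[t,b)$.

The number $x<y_n$ satisfies (A1) at stage $y_n$, but $x\notin A$. So (A2) fails, and some $z\approx_nx$ was enumerated at an earlier stage, by some $m\neq n$. Since $s(z)=s(x)>s(t_1)$, we have $z>t_1$, so that stage exceeds $t_1$. Hence $m>n$. If $m<r$, then by (2) that stage is $y_m$, and (A1) gives
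\[
c_m(x,y_m)=c_m(z,y_m)\equiv\pi_m(z)\pmod{q_m}.
\]
As $\pi_m(z)<2^{m^2}$, this contradicts the selection of $x$. Therefore $m\geq r$.

In the same way, some $z'\approx_nx'$ was enumerated by a number $\geq r$. But $z,z'$ are in $r$-conflict, contrary to Lemma~\ref{lem:noconflict}. This proves the claim and the theorem.
\end{proof}

\end{document}
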